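\documentclass[a4paper,11pt]{scrartcl}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\pow}{pow}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{Compass Drawings of Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Compass routing} forwards a message along the edge whose direction is
closest to the direction of the target. A straight-line drawing of a graph is a
\emph{compass drawing} if this rule delivers every message, however ties are
broken.

We prove that every connected graph has a compass drawing in the Euclidean
plane, and that such a drawing can be computed in polynomial time. We also prove
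that every 2-connected planar graph has a crossing-free compass drawing. These
drawings are assembled from circle packings, and for 3-connected graphs they are
strictly convex. Some connected planar graphs have no crossing-free compass
drawing.
\end{abstract}

\section{Introduction}

In geometric routing, the vertices of a network are points, and a vertex
forwards a message using only its own position, the positions of its neighbors,
and the position of the target. There are two basic rules. \emph{Greedy routing}
moves to a neighbor that is closer to the target. \emph{Compass routing},
introduced by Kranakis, Singh, and Urrutia~\cite{ksu}, follows the edge that
makes the smallest angle with the direction of the target. Both rules can fail.
Since the coordinates need not be physical locations~\cite{rao}, one may try to
choose them so that delivery is guaranteed.

We call a straight-line drawing a \emph{compass drawing} if compass routing
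succeeds for every source and every target. In this paper, we determine which
graphs have a compass drawing in the plane: all connected graphs do.

The main difficulty is that additional edges can do harm. A greedy drawing of a
spanning subgraph is a greedy drawing of the whole graph, so it suffices to draw
a convenient subgraph. In a compass drawing, a new edge attracts all messages
whose targets lie in some sector, and it may send them into a cycle. A
construction therefore has to control every edge.

\paragraph{Related Work.}
Kranakis et al.~\cite{ksu} showed that compass routing can cycle in a
triangulation, but always succeeds in a Delaunay triangulation. The problem of
choosing the drawing to suit the rule also goes back to their work, where
drawings of trees are considered. Bose and Morin~\cite{bm} proved that compass
routing succeeds in every regular triangulation. Together with Steinitz's
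theorem, this gives crossing-free compass drawings of maximal planar graphs. To
our knowledge, the existence of compass drawings was open in general, even for
planar graphs and with crossings allowed.

Much more is known about greedy routing. The star $K_{1,7}$ has no greedy drawing
in the Euclidean plane. Papadimitriou and Ratajczak~\cite{pr} conjectured that
every 3-connected planar graph has one. This was proved by Leighton and
Moitra~\cite{lm} and by Angelini et al.~\cite{afg}, and Da Lozzo et
al.~\cite{ddf} obtained crossing-free drawings. Kleinberg~\cite{kleinberg} showed
that every connected graph has a greedy drawing in the hyperbolic plane, whereas
no Euclidean space of fixed dimension suffices for all graphs.

Circle packings have been used for other routing rules. Papadimitriou and
Ratajczak~\cite{pr} route by a linear objective function on a polytope whose edges
touch a sphere. Ben-Chen et al.~\cite{bggw} route greedily with respect to the
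power distance. Felsner et al.~\cite{fikkms} showed that the drawing given by a
primal-dual circle packing is strongly monotone, that is, any two vertices are
joined by a path that is monotone in the direction from one to the other.

\paragraph{Our Contribution.}
Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:three}, we
observe that compass routing in a circle packing decreases the power distance.
This short step beyond~\cite{pr,bggw} gives strictly convex compass drawings of
3-connected planar graphs. We then insert circle packings into one another to
obtain crossing-free compass drawings of all 2-connected planar graphs, and we
show that 2-connectivity cannot be weakened to connectivity
(Section~\ref{sec:two}). Finally, we prove our main result: if crossings are
allowed, then every connected graph has a compass drawing, with coordinates of
polynomially many bits (Section~\ref{sec:all}). Thus compass routing has the same
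universality in the Euclidean plane that greedy routing has in the hyperbolic
plane. Section~\ref{sec:all} does not depend on Sections~\ref{sec:three}
and~\ref{sec:two}. Open questions are collected in Section~\ref{sec:conclusion}.

\section{Definitions}\label{sec:def}

All graphs are finite and simple. A \emph{drawing} maps the vertices to distinct
points of the plane and the edges to straight-line segments. We identify vertices
with their points. A drawing is \emph{crossing-free} if edges meet only in common
endpoints. It is \emph{strictly convex} if, in addition, every face is bounded by
a strictly convex polygon. Angles $\measuredangle wvz$ are taken in $[0,\pi]$. A
\emph{block} of a connected graph is a maximal 2-connected subgraph or a bridge.
We write $G+ab$ for the graph obtained by adding the edge $ab$ if it is absent.

Consider a drawing of a connected graph, a vertex $v$, and a point $z\ne v$. A
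\emph{move from $v$ toward $z$} is a step from $v$ to a neighbor $w$ that
minimizes $\measuredangle wvz$. In case of a tie there are several moves. A
\emph{route} toward a vertex $z$, the \emph{target}, is a sequence of consecutive
moves toward $z$ that stops only when it reaches $z$. The drawing is a
\emph{compass drawing} if every route is finite. In that case no route repeats a
vertex, since a cycle of moves could be repeated forever.

A drawing determines finitely many angles, and they depend continuously on the
vertices. Hence a sufficiently small perturbation creates no new moves. In
particular, it turns a compass drawing into a compass drawing.

A \emph{marked drawing} is a crossing-free drawing $\Gamma$ together with a point,
called a \emph{mark}, in the interior of every edge. Subdividing every edge at its
mark gives a drawing $\Gamma^\circ$. We refer to the vertices and marks of
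$\Gamma$ together as \emph{nodes}. We call $\Gamma$ \emph{good} if $\Gamma^\circ$
is a compass drawing; here marks are targets as well.

\begin{lemma}\label{lem:good}
Every good drawing is a compass drawing.
\end{lemma}

\begin{proof}
Let $v\to w$ be a move in $\Gamma$ toward a vertex $z$, and let $x$ be the mark of
$vw$. Then $v\to x$ is a move in $\Gamma^\circ$. The step $x\to v$ is not a move,
as it would close a cycle, so $x\to w$ is a move. An infinite route in $\Gamma$
would therefore give one in $\Gamma^\circ$.
\end{proof}

\section{3-Connected Planar Graphs}\label{sec:three}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:three}
Every 3-connected planar graph has a strictly convex compass drawing.
\end{theorem}

A \emph{packing} of a graph $H$ is a family of closed disks $D_v$, $v\in V(H)$, in
the extended plane, such that the disks have disjoint interiors and two of them
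touch if and only if their vertices are adjacent. If all disks are bounded, we
place each vertex at the center of its disk and mark each edge at the point of
tangency. This is the \emph{marked drawing of the packing}. It is crossing-free,
since every edge consists of two radii.

Let $r_v$ be the radius of $D_v$, and put $r_x=0$ for a mark $x$. The \emph{power}
of a point $q$ with respect to a node $v$ is
\[
  \pow_v(q)=|q-v|^2-r_v^2 .
\]
A packing by bounded disks is \emph{descending} if the following holds for every
point $q$: each vertex $v$ that does not minimize $\pow_v(q)$ over $V(H)$ has a
neighbor $w$ in $H$ with $\pow_w(q)<\pow_v(q)$.

We use the primal-dual circle packing theorem in its polyhedral
form~\cite{bs,schramm}. It states that every 3-connected planar graph $H$ is the
graph of a convex polytope $P\subset\RR^3$ whose edges are all tangent to the unit
sphere $S$. Moreover, if $c_v$ is the corner of $P$ that represents $v$, then the
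caps $\{y\in S:\langle c_v,y\rangle\ge1\}$ have disjoint interiors and touch
exactly for adjacent vertices. The next lemma is a M\"obius-invariant form of the
arguments in~\cite{pr,bggw}.

\begin{lemma}\label{lem:packing}
Let $H$ be a triangle or a 3-connected planar graph. Then $H$ has a packing such
that every M\"obius image of it that consists of bounded disks is descending and
has a strictly convex drawing.
\end{lemma}

\begin{proof}
For a triangle, any packing will do. Otherwise, take a stereographic image of the
caps above, and consider a M\"obius image of it with bounded disks. Up to a
similarity, it arises from the caps by stereographic projection from a point that
lies in no cap. Similarities do not affect the claim. After a rotation, we may
assume that this point is $(0,0,1)$. Writing $c_v=(c'_v,h_v)\in\RR^2\times\RR$, we
then have $h_v<1$ for all $v$.

A point $q\in\RR^2$ corresponds to $y=(2q,|q|^2-1)/(|q|^2+1)\in S$, and
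\begin{equation}\label{eq:lift}
  (1+|q|^2)\,\frac{1-\langle c_v,y\rangle}{1-h_v}
  =|q|^2-2\Bigl\langle \frac{c'_v}{1-h_v},q\Bigr\rangle+\frac{1+h_v}{1-h_v}.
\end{equation}
The right-hand side is nonpositive exactly on $D_v$, so it equals $\pow_v(q)$.

Fix $q$ and $v$, and let $\lambda=\pow_v(q)/(1+|q|^2)$. The affine function
$f(c)=1-\langle c,y\rangle-\lambda(1-h)$ of $c=(c',h)$ vanishes at $c_v$.
By~\eqref{eq:lift}, $f(c_w)$ has the sign of $\pow_w(q)-\pow_v(q)$. The polytope
$P$ lies in the cone with apex $c_v$ spanned by the edges at $c_v$. Hence, if $f$
is negative at some corner, it is negative at a neighbor of $c_v$. Thus the
packing is descending.

By~\eqref{eq:lift}, the center of $D_v$ is $c'_v/(1-h_v)$. So the drawing is the
image of the graph of $P$ under a central projection that is defined on all
of~$P$. Each facet is mapped onto a strictly convex polygon or into a line. The
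latter is impossible, because the drawing is crossing-free. Since $H$ is
3-connected, its facial cycles are the boundaries of the facets.
\end{proof}

\begin{lemma}\label{lem:power}
Let $\Gamma$ be the marked drawing of a descending packing of a connected
graph~$H$, and let $v\to w$ be a move in $\Gamma^\circ$ toward an arbitrary
point~$q$.
\begin{enumerate}[label=(\alph*)]
\item If $v$ is a vertex that does not minimize $\pow_v(q)$ over $V(H)$, then
  $\pow_w(q)<\pow_v(q)$.
\item If $v$ is a mark, then $\pow_w(q)\le\pow_v(q)$.
\end{enumerate}
Moreover, $\Gamma$ is good.
\end{lemma}

\begin{proof}
Let $u$ be adjacent to $v$ in $\Gamma$ or in $\Gamma^\circ$, and let $e_u$ be the
unit vector from $v$ to $u$. Then $u=v+(r_v+r_u)e_u$, and hence
\begin{equation}\label{eq:power}
  \pow_u(q)-\pow_v(q)=2(r_v+r_u)\bigl(r_v-\langle q-v,e_u\rangle\bigr).
\end{equation}
A move maximizes $\langle q-v,e_u\rangle$. In case (a), this maximum exceeds $r_v$
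by~\eqref{eq:power}, because the packing is descending. In case (b), there are two
opposite directions, so the maximum is at least $0=r_v$. Both claims follow
from~\eqref{eq:power} with $u=w$.

Now let the target $z$ be a node, and let $v\neq z$ be a vertex. If $z$ is the
mark of an edge at~$v$, then the only move from $v$ goes to $z$. Otherwise, $z$
lies in some disk of the packing but not in $D_v$, so (a) applies. Vertices and
marks alternate along a route. By (a) and (b), no route returns to a vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take the packing of Lemma~\ref{lem:packing} and send an uncovered point to
infinity. The resulting drawing is strictly convex. It is a compass drawing by
Lemmas~\ref{lem:power} and~\ref{lem:good}.
\end{proof}

\section{2-Connected Planar Graphs}\label{sec:two}

We now attach a packing to an edge $ab$ of a good drawing. The disks of $a$ and
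$b$ will touch at the mark of $ab$, and all other disks will lie deep in a cusp
between these two. From a distance, the new part then behaves like the mark.

\begin{lemma}\label{lem:glue}
Let $G$ be a graph with a good drawing, and let $H$ be a triangle or a
3-connected planar graph. Suppose that $G$ and $H$ share exactly two vertices $a,b$
and the edge $ab$. Then both $G\cup H$ and $(G\cup H)-ab$ have good drawings.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a good drawing of $G$, and let $x$ be the mark of $ab$. After
moving $x$ slightly along $ab$, we may assume that no other node lies on the line
through $x$ perpendicular to~$ab$. Choose complex coordinates with $x=0$,
$a=-\alpha$, and $b=\beta$, where $\alpha,\beta>0$. Let $D_a$ and $D_b$ be the
disks with centers $a$ and $b$ that touch at $0$.

Take the packing of $H$ from Lemma~\ref{lem:packing}, and send the point of
tangency of $ab$ to infinity. After a similarity, the disks of $a$ and $b$ are the
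half-planes $\re\zeta\le-1/(2\alpha)$ and $\re\zeta\ge1/(2\beta)$, and all other
disks are bounded. For small $\eps>0$, apply the map
\[
  \zeta\longmapsto\frac{1}{\zeta-i/\eps}=\frac{i\eps}{1+i\eps\zeta}.
\]
It sends the two half-planes to $D_a$ and $D_b$, and all other disks to within
distance $O(\eps^2)$ of the point $i\eps$. The resulting packing is descending. Its
marked drawing $\Delta$ is good by Lemma~\ref{lem:power}, and it agrees with
$\Gamma$ on $a$, $b$, and $x$. Let $K$ be the set of all other nodes of $\Delta$.
Every node of $K$ is within distance $O(\eps^2)$ of $i\eps$.

Let $\Gamma_+$ be the union of $\Gamma$ and $\Delta$, with the edge $ab$ and its
mark either kept or deleted. Put $X=K\cup\{x\}$ in the first case and $X=K$ in the
second. We show that $\Gamma_+$ is good if $\eps$ is small enough.

First, $\Gamma_+$ is crossing-free. The new edges do not cross each other, and
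apart from $a$ and $b$ they lie strictly above the real axis. As $\eps\to0$, a new
edge at $a$ converges to the segment $ax$. This segment has positive distance from
the old edges not incident to $a$, and it makes a positive angle with the old edges
at $a$ other than $ab$. The same holds at~$b$. All remaining new edges converge to
the point $x$.

Next, let $\kappa$ map $X$ to $x$ and fix all other nodes. If $v\notin X$, then
$\kappa$ maps the neighbors of $v$ in $\Gamma_+^\circ$ onto its neighbors in
$\Gamma^\circ$. Every node $u$ converges to $\kappa(u)$ as $\eps\to0$, so strict
inequalities between angles at $v$ persist. For small $\eps$ we obtain:
\begin{enumerate}[label=($*$)]
\item If $v\notin X$ and $v\to w$ is a move toward $z$ in $\Gamma_+^\circ$, then
  $v\to\kappa(w)$ is a move toward $\kappa(z)$ in $\Gamma^\circ$.
\end{enumerate}
Consider a route toward a node $z$ in $\Gamma_+^\circ$. There are two cases.

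\smallskip\noindent\emph{Case 1: $z\notin X$.}
We have $\re z\ne0$, and by symmetry we assume $\re z>0$. Then the only move from
$x$ goes to $b$. Furthermore,
\[
  \pow_b(z)=|z|^2-2\beta\re z<|z|^2<|z|^2+2\alpha\re z=\pow_a(z),
\]
and $\pow_u(z)\to|z|^2$ for every $u\in K$. Hence
$\pow_b(z)<\pow_u(z)<\pow_a(z)$ for all $u\in K$ if $\eps$ is small. The nodes of
$K$ have the same neighbors in $\Gamma_+^\circ$ as in $\Delta^\circ$. By
Lemma~\ref{lem:power}(a) and~(b), a route that visits $K$ leaves it after finitely
many moves, and it cannot leave to $a$. Thus every stay in $X$ is finite and ends
with a move to $b$. By $(*)$, replacing each such stay by $x$ gives a route in
$\Gamma^\circ$. So the route is finite.

\smallskip\noindent\emph{Case 2: $z\in X$.}
By $(*)$, as long as the route avoids $X\cup\{a,b\}$, it follows a route toward $x$
in $\Gamma^\circ$. Hence it reaches $X\cup\{a,b\}$. We claim that from then on each
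of its moves is a move in $\Delta^\circ$; as $\Delta$ is good, this finishes the
proof.

The claim is clear for moves from $X$. In $\Gamma^\circ$, the only move from $a$
toward $x$ goes to~$x$. By $(*)$, every move from $a$ toward $z$ goes to $X$. If
$ab$ is kept, the neighbors of $a$ in $X$ are exactly its neighbors in
$\Delta^\circ$, and we are done. If $ab$ is deleted, then $z\in K$, and the only
missing neighbor is $x$. But $\measuredangle xaz=\Omega(\eps)$, whereas
$\measuredangle uaz=O(\eps^2)$ for all $u\in K$. So the move is again a move in
$\Delta^\circ$. The argument for $b$ is the same.
\end{proof}

\begin{theorem}\label{thm:two}
Every 2-connected planar graph has a crossing-free compass drawing.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:good}, it suffices to find a good drawing. We use induction on
the number of vertices. If $G$ is a triangle or 3-connected, we apply
Lemmas~\ref{lem:packing} and~\ref{lem:power}.

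Otherwise, choose a separating pair $\{a,b\}$ and a component $C$ of $G-\{a,b\}$
such that $|C|$ is minimum over all these choices. Let
\[
  G'=(G-C)+ab\qquad\text{and}\qquad H=G[C\cup\{a,b\}]+ab .
\]
As usual for a split at a separating pair, both graphs are 2-connected minors
of~$G$. In particular they are planar, and $G'$ has a good drawing by induction.

Suppose that $H$ has a separating pair $\{c,d\}$. Since $ab$ is an edge of $H$,
some component $C'$ of $H-\{c,d\}$ contains neither $a$ nor $b$. Then
$C'\subseteq C$, and $\{c,d\}$ separates $C'$ from the rest of $G$. As $C$ is
connected, $\{c,d\}\ne\{a,b\}$. So $c$ or $d$ lies in $C$, and $|C'|<|C|$, a
contradiction. Hence $H$ is a triangle or 3-connected, and Lemma~\ref{lem:glue}
gives a good drawing of $G$.
\end{proof}

The theorem does not extend to all connected planar graphs.

\begin{theorem}\label{thm:no}
The graph obtained from $K_4$ by attaching a path of length two to every vertex
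has no crossing-free compass drawing.
\end{theorem}

\begin{proof}
In a crossing-free drawing, some vertex $v$ of $K_4$ lies inside the triangle
formed by the other three. Let $v,x,y$ be the path attached to $v$. Then $x$ lies
inside this triangle as well. Let $e_v$ and $e_y$ be the unit vectors from $x$ to
$v$ and $y$. As $x$ is a convex combination of the corners of the triangle, some
corner $z$ satisfies $\langle z-x,e_y-e_v\rangle\ge0$. Thus $x\to y$ is a move
toward $z$. Since $y$ is a leaf, $x,y,x,y,\dots$ is an infinite route.
\end{proof}

\section{Connected Graphs}\label{sec:all}

In this section we allow crossings. We first solve a routing problem on a line.
By the inscribed angle theorem, a solution can be transferred to a circular arc,
and this is how we draw a single block. We then arrange the circles of all blocks
along a tree.

A \emph{network} is a graph with two distinct \emph{poles} $s$ and $t$ such that
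every vertex lies on a simple path from $s$ to $t$. The other vertices are
\emph{inner}. A \emph{layout} assigns distinct integers $x(v)$ to the inner
vertices, and we put $x(s)=-\infty$ and $x(t)=+\infty$. The words left and right
refer to these values. A \emph{line move} from $v$ toward a vertex $z\neq v$ is a
step to a neighbor $u$ that lies on the same side of $v$ as $z$. If $z$ is inner, we
also require that $u$ minimizes $|x(u)-x(z)|$ among these neighbors; the minimum
may be infinite. A layout is \emph{valid} if it has the following properties.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Every vertex except $s$ has a left neighbor, and every vertex
  except $t$ has a right neighbor.
\item\label{L2} For every vertex $z$, every sequence of consecutive line moves
  toward $z$ is finite.
\end{enumerate}
Property~\ref{L1} says that the order is an $st$-numbering~\cite{lec}. It
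guarantees that a line move always exists, and it implies~\ref{L2} when $z$ is a
pole. The decomposition in the next proof is similar to the one used for planar
graphs by Da Lozzo et al.~\cite{ddf}, who attribute it to Chen and Yu.

\begin{lemma}\label{lem:line}
Every network with $k$ inner vertices has a valid layout in which the inner
vertices lie in $[0,9^k)$. It can be computed in polynomial time.
\end{lemma}

\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. Let $G$ be a network with
$k\ge1$. The graph $G-t$ is connected. Among the neighbors of $t$, choose $t'$ at
maximum distance from $s$ in $G-t$. Since $t$ has an inner neighbor, $t'\ne s$.

The graph $G-t-t'$ is connected. Indeed, suppose that it has a component without
$s$. An $s$--$t$ path through this component enters it from $t'$ and leaves it to
$t$. So the component contains a neighbor of $t$, which is farther from $s$ in $G-t$
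than $t'$ is. This is a contradiction.

Let $A$ be the vertex set of the block of $(G-t)+st'$ that contains the edge $st'$.
Then $G_0=G[A]$ is a network with poles $s$ and $t'$: either every vertex of the
block lies on a cycle through $st'$, or the block is a bridge, which is then an
edge of the connected graph $G-t$.

Let $K_1,\dots,K_m$, $m\ge0$, be the components of $G-t-A$. Since $A$ spans a
block, each $K_j$ has exactly one neighbor $c_j$ in $A$. We have $c_j\ne t'$,
because $G-t-t'$ is connected. An $s$--$t$ path through $K_j$ enters it from $c_j$
and leaves it to $t$. Hence $G_j=G[K_j\cup\{c_j,t\}]$ is a network with poles $c_j$
and $t$, and both poles have neighbors in $K_j$.

Each of $G_0,\dots,G_m$ has at most $k-\max(m,1)$ inner vertices. Let
$L=9^{k-\max(m,1)}$. We take valid layouts of these networks and translate them so
that
\[
  x(A\setminus\{s,t'\})\subseteq[0,L),\qquad x(t')=2L,\qquad
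  x(K_j)\subseteq[\,2\cdot3^jL,\;2\cdot3^jL+L).
\]
All these values are smaller than $3^{m+1}L\le9^k$. In each $G_j$, the poles are on
the correct sides of the inner vertices, and they are farther from every inner
vertex than any two inner vertices are from each other. Consequently, if a line
move of $G$ starts and ends in $G_j$ and its target lies in $G_j$, then it is a line
move of $G_j$.

Property~\ref{L1} follows from the same property of the $G_j$ and from the edge
$t't$. To prove~\ref{L2}, let $z$ be an inner vertex.

Suppose that $z\in A$. From a vertex outside $A$, all moves go left, so $A$ is
reached. Left neighbors of vertices in $A$ lie in $A$. If $v\in A$ is left of $z$,
then $v\ne t'$. So $v$ has a right neighbor in $A$, and this neighbor is within
distance $2L$ of $z$. All vertices outside $A$ have distance at least $4L$ from $z$.
Thus the moves stay in $A$, and we apply~\ref{L2} for $G_0$.

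Now suppose that $z\in K_i$. Both $c_i$ and $t$ have neighbors in $K_i$, and these
are closer to $z$ than all vertices outside $K_i$. So a sequence that reaches $G_i$
stays there, and it is finite by~\ref{L2} for $G_i$. For a vertex $v$ outside $G_i$,
there are three possibilities.
\begin{enumerate}
\item If $v\in K_j$ with $j>i$, then the moves go left within $K_j$ until they reach
  $c_j\in A$.
\item If $v\in K_j$ with $j<i$, then the moves go right within $K_j$ until they
  reach $t$. Likewise, the only right neighbor of $v=t'$ is $t$.
\item If $v\in A\setminus\{t'\}$, then $v$ has a right neighbor in $A$, at distance
  less than $(2\cdot3^i+1)L$ from $z$. Every vertex to the right of $K_i$ has
  distance more than $(4\cdot3^i-1)L$ from~$z$. So the move goes right, but not
  beyond $K_i$.
\end{enumerate}
It follows that every sequence reaches $G_i$, which proves~\ref{L2}. Each recursive
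step uses up one inner vertex $t'$, so the construction takes polynomial time.
\end{proof}

To combine the blocks, we draw a tree in which the children of each node lie on a
short circular arc around that node, as in the tree drawings of Felsner et
al.~\cite{fikkms}. Our tree has an auxiliary node for each block, and
Lemma~\ref{lem:line} prescribes the spacing on its arc.

\begin{theorem}\label{thm:all}
Every connected graph with $n$ vertices has a compass drawing in which no three
vertices are collinear and the coordinates are integers with $O(n^3)$ bits. Such a
drawing can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let $G$ be connected with $n\ge2$. Let $T$ be the tree whose nodes are all vertices
and all blocks of $G$, where each block is adjacent to the vertices it contains. It
has fewer than $2n$ nodes. Root $T$ at a vertex $r$, and let $d(X)$ be the depth of a
node~$X$. Every node counts as its own ancestor and descendant.

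For a block $B$, let $t_B$ be its parent, and let $s_B$ be a neighbor of $t_B$ in
$B$. Then $B$ is a network with poles $s_B$ and $t_B$. Fix a layout $x_B$ of it as in
Lemma~\ref{lem:line}.

\smallskip\noindent\emph{Construction.}
We give every node $X\neq r$ a label $\lambda(X)$. The children of a vertex are
labeled $1,2,\dots$ in any order. The children of a block $B$ are labeled by
$\lambda(s_B)=1$ and $\lambda(v)=2\cdot9^n+x_B(v)$ for inner vertices $v$. Thus
siblings have distinct labels in $[1,3\cdot 9^n]$. Let
\[
  \eta=\frac1{30\cdot9^n},\qquad \rho=\frac{\eta^{2n}}3,\qquad
  \eps=\frac{\rho^2}{100\,n},
\]
and write $e(\theta)=(\cos\theta,\sin\theta)$. Put $\theta_r=0$ and $p(r)=0$. For a
node $X$ with parent $Y$, put
\[
  \theta_X=\theta_Y+\lambda(X)\,\eta^{d(X)},\qquad
  p(X)=p(Y)+\eps^{\lceil d(X)/2\rceil}\,e(\theta_X).
\]
We show that placing each vertex $v$ anywhere within distance $\eps^{n+1}$ of $p(v)$
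gives a compass drawing.

Let $I_X=[\theta_X,\theta_X+\eta^{d(X)}/9]$. Since $\lambda\eta\le1/10$ for all
labels $\lambda$, the interval of a child is contained in the interval of its
parent. In particular, all intervals lie in $[0,1/9]$. All angles $\theta_X$ are
integer multiples of $3\rho$, and the angles of two siblings at depth $d$ differ by
at least $\eta^d$.

The vertices of a block $B$ are mapped by $p$ to a circle with center $p(B)$. Their
angular positions on this circle are $\psi_v=\theta_v$ for the children $v$ of $B$,
and $\psi_{t_B}=\theta_B+\pi$; the block to which $\psi$ refers will be clear from
the context. These positions have the same order as the layout $x_B$, and they lie in
an interval of length at most $\pi-3\rho$. On the inner vertices, $\psi$ is an affine
function of $x_B$. Each pole is farther from every inner vertex than any two inner
vertices are from each other.

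\smallskip\noindent\emph{Bearings.}
For distinct vertices $v$ and $z$, the vector $p(z)-p(v)$ is a sum with one term
$\pm\eps^je(\theta_X)$ for each edge of the path from $v$ to $z$ in $T$. Let $k$ be
the smallest exponent that occurs, and let $\eps^k\ell(v,z)$ be the sum of the terms
with exponent $k$. The \emph{bearing} $\beta(v,z)$ is the polar angle of $\ell(v,z)$,
modulo $2\pi$. We compute it from the identity
\begin{equation}\label{eq:chord}
  e(\varphi')-e(\varphi)
  =2\sin\frac{\varphi'-\varphi}2\cdot
  e\Bigl(\frac{\varphi+\varphi'}2+\frac\pi2\Bigr).
\end{equation}
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} If $v$ and $u$ are distinct vertices of a block $B$, then
  \[
    \beta(v,u)=\frac{\psi_v+\psi_u}2+\sgn(\psi_u-\psi_v)\,\frac\pi2 .
  \]
  In particular, $\beta(t_B,u)=(\theta_B+\theta_u)/2\in I_B$. If $u$ is a child of
  $B$ and $z$ is a descendant of $u$, then $\ell(v,z)=\ell(v,u)$.
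\item\label{B2} If $z$ is an ancestor of $v$, and the path from $z$ to $v$ in $T$
  starts with $z,C,w$, then $\beta(v,z)=(\theta_C+\theta_w)/2+\pi$.
\item\label{B3} Suppose that neither of $v,z$ is an ancestor of the other. Let $X$
  and $X'$ be the children of their lowest common ancestor that lead to $v$ and to
  $z$, and let $\sigma=\sgn(\theta_{X'}-\theta_X)$. Then
  $\beta(v,z)=\mu+\sigma\pi/2$, where $\mu\in[0,1/9]$ and
  $\sigma(\mu-\varphi)\ge\rho$ for all $\varphi\in I_X$.
\end{enumerate}
The first two statements are immediate. In~\ref{B3}, the vector $\ell(v,z)$ is a sum
of vectors $e(\varphi')-e(\varphi)$ with $\varphi\in I_X$ and $\varphi'\in I_{X'}$.
There is one summand if $X$ and $X'$ are vertices, and there are two if they are
blocks. By~\eqref{eq:chord}, $\mu$ lies in the interval $(I_X+I_{X'})/2$. This
interval lies on side $\sigma$ of $I_X$, at distance at least
$(1/2-1/9)\eta^{d(X)}\ge\rho$.

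These cases cover all pairs, and~\eqref{eq:chord} also shows that
$|\ell(v,z)|\ge\rho$ in each of them. The other terms of $p(z)-p(v)$, together with
the displacements of $v$ and $z$, have total length at most $2n\eps^{k+1}$. Hence $v$
and $z$ are distinct points of the drawing, and the direction from $v$ to $z$ differs
from $\beta(v,z)$ by at most $\arcsin(2n\eps/\rho)<\rho/4$.

Given $v$ and a target $z$, the \emph{deviation} of a neighbor $u$ of $v$ is the angle
between the bearings $\beta(v,u)$ and $\beta(v,z)$. It differs from
$\measuredangle uvz$ by less than $\rho/2$. Therefore, a move never goes to a
neighbor whose deviation exceeds that of another neighbor by $\rho$ or more. We call
a neighbor \emph{acute} if its deviation is at most $\pi/2-\rho$, and \emph{obtuse} if
its deviation is at least $\pi/2$. If there is an acute neighbor, no move goes to an
obtuse one.

\smallskip\noindent\emph{Routing.}
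Fix a target $z$ and a block $B$. Let $c$ be the vertex that follows $B$ on the path
from $B$ to $z$ in $T$. We claim that a route toward $z$ that starts in $B$ reaches
$c$, and stays in $B$ until then. The claim implies that every route is finite: if
the path from $v$ to $z$ in $T$ starts with $v,B,c$, then $c$ is closer to $z$ in $T$
than $v$ is. To prove the claim, consider a move from a vertex $v\neq c$ of $B$.

\smallskip\noindent\emph{Case 1: $c$ is a child of $B$.}
Then $\beta(v,z)=\beta(v,c)$. By~\ref{B1}, a neighbor $u\in B$ on the same side of
$v$ as $c$ has deviation $|\psi_u-\psi_c|/2$ and is acute. Such a neighbor exists
by~\ref{L1}. A neighbor $u\in B$ on the other side has deviation
$\pi-|\psi_u-\psi_c|/2$ and is obtuse.

Next we exclude the neighbors outside $B$. If $v\ne t_B$, they lie in child blocks of
$v$, so their bearings lie in $I_v$. They are obtuse by~\ref{B3}, applied to $v$ and
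$c$. If $v=t_B$, let $h=\eta^{d(B)}$. The bearings of $z$ and of the neighbors in $B$
lie in $I_B$, so these neighbors have deviation at most $h/9$. A neighbor in another
child block $B'$ of $v$ has its bearing in $I_{B'}$, and hence deviation at least
$8h/9$. A neighbor in the parent block of $v$ has deviation at least $\pi/2-1/9$. Both
bounds exceed $h/9+\rho$.

So the move goes to a neighbor in $B$ on the side of $c$. Two different values of
$|\psi_u-\psi_c|/2$ differ by at least $\rho$, so the move minimizes
$|\psi_u-\psi_c|$ among these neighbors. It is therefore a line move toward $c$, and
the claim follows from~\ref{L2}.

\smallskip\noindent\emph{Case 2: $c=t_B$.}
Now $v$ is a child of $B$, and $z$ is not a descendant of $B$. Let
$m=(\theta_B+\theta_v)/2\in I_B$. The possible neighbors of $v$ are of four kinds:
\begin{itemize}
\item the vertex $t_B$, with bearing $m+\pi$;
\item \emph{right siblings} $u$, with bearing $\nu_u+\pi/2$;
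\item \emph{left siblings} $u$, with bearing $\nu_u-\pi/2$;
\item vertices outside $B$, with bearings in $I_v\subseteq I_B$.
\end{itemize}
Here $\nu_u=(\theta_u+\theta_v)/2$ lies in $I_B$ and satisfies $\nu_u\ge m+\rho$.

Suppose that $z$ is an ancestor of $B$. By~\ref{B2}, $\beta(v,z)=m'+\pi$ with
$0\le m'\le m$. A right sibling has deviation $\pi/2-(\nu_u-m')$, and $t_B$ has
deviation at most $1/9$; these are acute. A left sibling has deviation
$\pi/2+(\nu_u-m')$, and a neighbor outside $B$ has deviation at least $\pi-1/9$; these
are obtuse. By~\ref{L1}, there is an acute neighbor. So every move goes to the right
in $B$, and the route reaches $t_B$.

Otherwise~\ref{B3} applies, with an ancestor $X$ of $B$. Thus $I_B\subseteq I_X$, and
the sign $\sigma$ is the same for all children $v$ of $B$. The vertex $t_B$ has
deviation $\pi/2-\sigma(\mu-m)$ and is acute. A neighbor outside $B$ with bearing
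$\varphi$ has deviation $\pi/2+\sigma(\mu-\varphi)$ and is obtuse. If $\sigma=+1$, then
right siblings have deviation at most $1/9$ and left siblings have deviation at least
$\pi-1/9$. As before, the route moves right until it reaches $t_B$. If $\sigma=-1$,
the roles of right and left siblings are exchanged. By~\ref{L1}, either $v$ is
adjacent to a left sibling, or $v=s_B$, which is adjacent to $t_B$. So there is again
an acute neighbor. Every move goes to a left sibling or to $t_B$, and the route
reaches $t_B$. This proves the claim.

\smallskip\noindent\emph{Coordinates.}
We have $|p(v)|\le1$ and $\log(1/\eps^{n+1})=O(n^3)$, and the points $p(v)$ can be
approximated to polynomially many bits in polynomial time. Use the grid with spacing
$\eps^{n+1}/(4n^2)$. For each vertex $v$ in turn, take an $n^2\times n^2$ array of
grid points within distance $\eps^{n+1}$ of $p(v)$. The vertices placed so far span
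fewer than $n^2$ lines, and each line contains at most $n^2$ points of the array. We
place $v$ at a point on none of these lines. Scaling the grid to the integers
completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Connectivity is the only condition that a graph needs in order to support compass
routing in the Euclidean plane. For 2-connected planar graphs the drawing can be made
crossing-free, and for 3-connected planar graphs it can be made strictly convex.

Several questions remain. Theorem~\ref{thm:all} uses $O(n^3)$ bits per vertex, which
is too many for practical routing, and we do not know how many are necessary. We have
proved no bound on the coordinates in Theorem~\ref{thm:two}. Our routes are simple
paths, but we have not compared their lengths with those of shortest paths. Finally,
in view of Theorem~\ref{thm:no}, which planar graphs with cut vertices have a
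crossing-free compass drawing?

\end{document}
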